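\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\Ck}{\mathcal{C}_k}
\newcommand{\Nk}{\mathcal{N}_k}
\newcommand{\SPk}{\mathcal{SP}_k}

\title{How Simple is the Analysis of Multi-Pivot Quicksort?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-pivot quicksort splits its input into $k+1$ groups by comparing each
element with $k$ pivots, in an order that it may adapt as it goes. Aum\"uller,
Dietzfelbinger, and Klaue found the best order when the group sizes are known,
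and showed that counting and sampling rules do equally well up to lower order
terms. Their proof rests on exponential tail bounds, as does a later analysis
of counting by Holmgren et al. This paper proves the optimality theorem with
expectations only. One chain of three inequalities, each with a one-line proof,
gives the cost of all four strategies involved. It also lowers the bound on the
excess cost of counting from $O(n^{11/12})$ to $O(\log n)$, which is shown to
be tight for every $k\ge2$. Short proofs of the accompanying results on
arbitrary strategies, on the quicksort recurrence, and on rearranging elements
are included.
\end{abstract}

\section{Introduction}

Quicksort~\cite{Hoare} splits its input around a pivot and recurses on the two
parts. Its $k$-pivot variant takes $k$ input elements as pivots and splits the
rest into \emph{groups} $\A_0,\dots,\A_k$, where $\A_h$ holds the elements that
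exceed exactly $h$ pivots. An element is \emph{classified} by searching for it
in a binary search tree on the pivots. For $k\ge2$ there are several such
trees. Which one is cheapest depends on the group sizes, and these are known
only when the work is done.

The main theorem of Aum\"uller, Dietzfelbinger, and Klaue~\cite{ADK} says that
this ignorance costs almost nothing. An algorithm that guesses the sizes from
the elements it has seen is, up to lower order terms, as good as the best
strategy that is told them in advance. We give a short, self-contained proof.

\subsection{History and Related Work}

Hennequin~\cite{Hennequin} analyzed quicksort with $k$ pivots in 1991. Interest
returned with the dual-pivot algorithm of Yaroslavskiy, Bentley, and Bloch,
analyzed by Wild and Nebel~\cite{WN}, and with the three-pivot algorithm of
Kushagra et al.~\cite{Kushagra}. For $k=2$, Aum\"uller and
Dietzfelbinger~\cite{AD} introduced the counting and sampling strategies and
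proved them asymptotically optimal. With Heuberger, Krenn, and
Prodinger~\cite{ADHKP} they later found the exact cost of counting, using a
P\'olya urn and the zeros of lattice paths.

General $k$ is treated in \cite[Sections 2, 3, and 5]{ADK}. The proof starts
from a martingale tail bound. It separates the typical states of a strategy from
the atypical ones to obtain a general cost formula, and adds one concentration
argument for counting and another for sampling. The error term is
$O(n^{11/12})$, and improving it is posed as an open question. The passage from
partitioning to sorting quotes Hennequin's solution of the recurrence and
Roura's continuous master theorem~\cite{Roura}.

The closest later work is by Holmgren, Ischebeck, Krenn, Lesny, and
Neininger~\cite{HIKLN}. They use independent uniform keys, as we do, and compare
a counting strategy with the best tree for the spacings of the pivots.
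Hoeffding's inequality, a density bound, and a truncation show that the
difference is $O(\log^2 n)$. Results of Mahmoud~\cite{Mahmoud} and of Chern and
Hwang~\cite{CH} on search trees then give the sorting cost. They also obtain the
linear term and a limit law, which we do not consider, and they report precise
expansions for $k\le4$ due to Heuberger and Krenn.

Several of our ingredients are known. Rule (F2) below is Laplace's rule of
succession, used for quicksort in \cite{ADHKP,HIKLN}. The first two inequalities
of Lemma~\ref{lem:chain} are the standard bounds for optimizing over a sample;
see Mak, Morton, and Wood~\cite{MMW}. Matching the elements that one strategy
has seen with those that another has yet to see is an idea from~\cite{ADK}. Our
observation is that the rule of succession closes the gap between the two
standard bounds, so that no concentration is needed.

\subsection{Contributions}

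(i) We prove the optimality theorem of \cite[Section 5]{ADK} for all $k$ and all
four of its strategies (Theorem~\ref{thm:main}). The error terms for
partitioning are $O(\log n)$ for the optimal strategy and for counting, $O(1)$
for the best fixed tree, and $O(n^{3/4})$ for sampling. For $k\ge2$ the gap
between counting and the optimum is $\Theta(\log n)$
(Theorem~\ref{thm:gap}), which answers the question above.

(ii) We prove the general cost formula of \cite[Section 3]{ADK} with error
$O(\sqrt n)$ from a variance bound (Theorem~\ref{thm:formula}), and we solve the
recurrence directly (Theorem~\ref{thm:rec}).

(iii) The other central result of \cite{ADK} gives the cost of rearranging the
elements. We derive it from the same rule of succession
(Theorem~\ref{thm:rearrange}). Here we claim only brevity: the bookkeeping
follows Wild and Nebel~\cite{WN} and Wild's thesis~\cite{Wild}, which analyzes a
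more general partitioning scheme. The study of pivot sampling in \cite{ADK} is a
separate topic and is not revisited.

\subsection{Outline}

Take the tree that would have been best for the first $t$ elements. On those
elements its average cost is at most that of the tree which is best for the true
group probabilities. On a fresh element its average cost is at least that. But a
fresh element falls into group $h$ with probability proportional to one plus the
number of $\A_h$-elements seen. So the two costs of our tree differ by $O(1/t)$,
and summing over $t$ proves the theorem.

Section~\ref{sec:setup} fixes the model and Section~\ref{sec:formula} treats
arbitrary strategies. The argument just sketched is in Section~\ref{sec:main},
which can be read directly after Section~\ref{sec:setup}.
Section~\ref{sec:count} draws the consequences, and Section~\ref{sec:rearrange}
deals with rearranging.

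\section{Setup and Groundwork}\label{sec:setup}

Fix $k\ge1$; hidden constants may depend on $k$. Let $e_1,e_2,\dots$ be
independent and uniform in $(0,1)$. The input $(e_1,\dots,e_n)$, $n\ge k$, is
then in uniformly random order. The pivots $e_1,\dots,e_k$ cut $(0,1)$ into
intervals with lengths $D=(D_0,\dots,D_k)$, from left to right. Let
$X_t\in\{0,\dots,k\}$ be the group of $e_{k+t}$, and let
$S_t=(S_{t,0},\dots,S_{t,k})$ count the occurrences of each group among
$X_1,\dots,X_t$. With $N=n-k$, the vector of group sizes is $a=S_N$. Fixing $a$
is the same as fixing the ranks of the pivots. We use two facts.
\begin{itemize}
\item[(F1)] Given $D$, the $X_t$ are independent and $\Pr(X_t=h\mid D)=D_h$. In
particular, the sequence $(X_t)$ is exchangeable.
\item[(F2)] $\displaystyle
\Pr(X_{t+1}=h\mid X_1,\dots,X_t)=\frac{S_{t,h}+1}{t+k+1}$.
\end{itemize}
The first is immediate. For the second, condition on the relative order of the
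first $t+k$ keys, which determines $X_1,\dots,X_t$. The next key is equally
likely to fall into each of the $t+k+1$ gaps, and $S_{t,h}+1$ of these belong to
group $h$.

A \emph{comparison tree} is a binary search tree with the pivots as inner nodes
and the groups as leaves. It is determined by its vector
$\lambda=(\lambda_0,\dots,\lambda_k)$ of leaf depths, and we identify the two.
Classifying $x_h$ elements of each group $h$ with $\lambda$ takes
$\lambda\cdot x=\sum_h\lambda_hx_h$ comparisons. All depths are at most $k$, so
$|\lambda|:=\sum_h\lambda_h\le L:=k(k+1)$. We put
\[
\opt(x)=\min_\lambda\ \lambda\cdot x
\qquad\text{and}\qquad
\gamma=\E\,\opt(D).
\]

A \emph{strategy} repeatedly picks an unclassified element and a tree to
classify it with. Its choices may depend on the outcomes so far and also on $a$.
This covers both the classification trees and the strategies with known group
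sizes in~\cite{ADK}. Let $P_n$ be the number of comparisons made. We omit the
$O(1)$ comparisons that sort the pivots.

Given $a$ and the outcomes so far, the remaining labels are in uniformly random
order by exchangeability. So it does not matter which element is picked, and we
assume that the order is $e_{k+1},\dots,e_n$. When $r$ elements remain, let
$R_r=a-S_{N-r}$ be their group counts and $\lambda^{(r)}$ the tree that is used.
The next element lies in group $h$ with conditional probability $R_{r,h}/r$.
Hence
\begin{equation}\label{eq:steps}
\E(P_n\mid a)=\sum_{r=1}^N\E\bigl(\lambda^{(r)}\cdot R_r/r\bigm| a\bigr).
\end{equation}
The vector $R_r$ does not depend on the strategy, and it is distributed like
$S_r$.

Partitioning leaves each group in uniformly random order. The average sorting
cost $C(n)$ therefore satisfies
\begin{equation}\label{eq:rec}
C(n)=T(n)+\E\sum_{h=0}^kC(a_h)\qquad(n\ge k),
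\end{equation}
where $T(n)$ is the average cost of one partitioning step. Write
$H_j=1+\frac12+\dots+\frac1j$.

\begin{theorem}\label{thm:rec}
If $T(n)=\alpha n+O(n^{1-\varepsilon})$ for constants $\alpha$ and
$\varepsilon>0$, then every solution of \eqref{eq:rec} satisfies
$C(n)=\frac{\alpha}{H_{k+1}-1}\,n\ln n+O(n)$.
\end{theorem}

This is known in stronger forms~\cite{CH}. Appendix~\ref{app} gives a short
proof from (F2).

\section{The Average Comparison Count of an Arbitrary Strategy}\label{sec:formula}

Up to a small error, the cost of a strategy depends only on how often it uses
each tree. Let $F^\lambda$ be the number of elements classified with $\lambda$.

\begin{theorem}\label{thm:formula}
For every strategy, every $n>k$, and every value of $a$,
\[
\Bigl|\,\E(P_n\mid a)-\sum_\lambda\E(F^\lambda\mid a)\,
\frac{\lambda\cdot a}{N}\Bigr|\le L\sqrt N .
\]
\end{theorem}

\begin{proof}
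The sum over $\lambda$ is the right-hand side of \eqref{eq:steps} with $R_r/r$
replaced by $a/N$. Given $a$, the count $R_{r,h}$ is hypergeometric with mean
$ra_h/N$ and variance at most $r/4$. Thus
\begin{equation}\label{eq:var}
\E\bigl(|R_{r,h}/r-a_h/N|\bigm| a\bigr)\le\frac1{2\sqrt r}.
\end{equation}
There are $k+1$ groups and all depths are at most $k$, so the replacement
changes the sum by at most $\sum_{r=1}^N L/(2\sqrt r)\le L\sqrt N$.
\end{proof}

Averaging over $a$ gives the formula of \cite[Section 3]{ADK}, with
$\varepsilon=1/2$.

\section{Optimal and Asymptotically Optimal Strategies}\label{sec:main}

For $t\ge0$ let $\mu_t$ be a tree that minimizes $\lambda\cdot S_t$, with ties
broken by any rule that depends only on $X_1,\dots,X_t$. The four strategies
of~\cite{ADK} are as follows.
\begin{itemize}
\item $\Ok$ uses a tree that minimizes $\lambda\cdot R_r$ when $r$ elements
remain.
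\item $\Ck$ (counting) uses $\mu_t$ when $t$ elements have been classified.
\item $\Nk$ uses a tree that minimizes $\lambda\cdot a$ for all elements.
\item $\SPk$ (sampling) uses an arbitrary fixed tree for the first $s\le N$
elements and $\mu_s$ for the rest. In \cite{ADK} the sample size is
$s\approx n^{3/4}$.
\end{itemize}
Strategies $\Ok$ and $\Nk$ must be told $a$, whereas $\Ck$ and $\SPk$ are
algorithms. A strategy is \emph{asymptotically optimal} if its value of
$\E(P_n)$ is within $O(n^{1-\varepsilon})$ of the minimum, for some
$\varepsilon>0$.

\subsection{The Cost of a Single Classification}

Define
\[
g_t=\frac{\E\,\opt(S_t)}{t}\quad(\text{with }g_0=0),
\qquad\qquad
c_t=\E(\mu_t\cdot D).
\]
So $g_t$ is the average cost of $\mu_t$ per element among the $t$ elements it
was chosen for. By (F1), $c_t$ is its average cost on any one later element.

\begin{lemma}\label{lem:chain}
For all $t\ge0$,
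\[
g_t\ \le\ \gamma\ \le\ c_t\ \le\ g_t+\frac{L}{t+k+1}.
\]
\end{lemma}

\begin{proof}
Let $\mu^*$ be a tree that minimizes $\lambda\cdot D$. As
$\E(S_t\mid D)=tD$, we have
\[
t\,g_t=\E\,\opt(S_t)\le\E(\mu^*\cdot S_t)=t\,\E(\mu^*\cdot D)=t\gamma .
\]
Together with $g_0=0$, this is the first inequality. The second holds because
$\mu_t\cdot D\ge\opt(D)$. For the third, compute the average cost of $\mu_t$ on
$e_{k+t+1}$ by (F2):
\begin{equation}\label{eq:key}
c_t=\frac{\E\bigl(\mu_t\cdot S_t+|\mu_t|\bigr)}{t+k+1}
=\frac{t\,g_t+\E|\mu_t|}{t+k+1}\le g_t+\frac{L}{t+k+1}.
\end{equation}
This completes the proof.
\end{proof}

\subsection{The Four Strategies}

\begin{theorem}\label{thm:main}
For each $k$, strategy $\Ok$ minimizes $\E(P_n\mid a)$ for every $a$, and hence
$\E(P_n)$, among all strategies. Moreover,
\[
\E(P_n)=\gamma n+
\begin{cases}
O(\log n)&\text{for $\Ok$ and $\Ck$},\\
O(1)&\text{for $\Nk$},\\
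O\bigl(s+n/(s+1)\bigr)&\text{for $\SPk$}.
\end{cases}
\]
In particular, $\Ck$, $\Nk$, and $\SPk$ with $s\approx n^{3/4}$ are
asymptotically optimal.
\end{theorem}

\begin{proof}
Strategy $\Ok$ minimizes every term of \eqref{eq:steps}, so it is optimal. Since
$R_r$ is distributed like $S_r$, the $r$th term then has mean $g_r$. The costs
of the other strategies can be read off from the definitions of $g_t$ and $c_t$.
The four values of $\E(P_n)$ are
\[
\Ok:\ \sum_{t=1}^{N}g_t,\qquad
\Ck:\ \sum_{t=0}^{N-1}c_t,\qquad
\Nk:\ N g_N,\qquad
\SPk:\ O(s)+(N-s)\,c_s .
\]
By Lemma~\ref{lem:chain}, both $g_t$ and $c_t$ are within $L/(t+k+1)$ of
$\gamma$. Substituting this gives the four estimates.
\end{proof}

The following remarks are not needed later.

\begin{remark}
The proof is unchanged if only a nonempty subfamily of the trees is allowed and
$\opt$ is defined accordingly. It also covers the strategy of \cite{HIKLN},
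which minimizes $\lambda\cdot S_t+|\lambda|$. The cost of step $t+1$ of that
strategy is at least $\gamma$ by (F1) and at most $c_t$ by (F2). So their
$O(\log^2n)$ becomes $O(\log n)$.
\end{remark}

\begin{remark}
Asymptotic optimality also holds for each fixed $a$. As $\mu_t$ is optimal for
$S_t$, we have
$(\mu_t\cdot a-\opt(a))/N\le k\sum_h|S_{t,h}/t-a_h/N|$ for $1\le t\le N$. The
conditional mean of the right-hand side is at most $L/(2\sqrt t)$, as in
\eqref{eq:var}. By Theorem~\ref{thm:formula}, $\E(P_n\mid a)$ is therefore at
most $\opt(a)+O(\sqrt n)$ for $\Ck$, and at most $\opt(a)+O(n^{3/4})$ for $\SPk$
with $s\approx n^{3/4}$. It equals $\opt(a)$ for $\Nk$, and by the same theorem
it is at least $\opt(a)-L\sqrt N$ for every strategy.
\end{remark}

\section{The Optimal Cost of Sorting and the Excess Cost of Counting}\label{sec:count}

\begin{corollary}
With any of $\Ok$, $\Ck$, $\Nk$, and $\SPk$ (for $s\approx n^{3/4}$), $k$-pivot
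quicksort makes
\[
\frac{\gamma}{H_{k+1}-1}\,n\ln n+O(n)
\]
comparisons on average. No strategy improves on this by more than $O(n)$.
\end{corollary}

\begin{proof}
The estimate follows from Theorems~\ref{thm:main} and~\ref{thm:rec}. Strategy
$\Ok$ minimizes $T(n)$, and the distribution of $a$ does not depend on the
strategy. By induction in \eqref{eq:rec}, $\Ok$ therefore minimizes $C(n)$.
\end{proof}

This form of the leading coefficient appears in~\cite{HIKLN}, where $\gamma$ is
tabulated for $k\le6$. For $k=2$ and $k=3$ one has $\gamma=3/2$ and
$\gamma=133/72$, which gives the coefficients $9/5$ and $133/78$ of
\cite{AD,ADK}.

The equality in \eqref{eq:key} also shows that the logarithmic error cannot be
improved.

\begin{theorem}\label{thm:gap}
For $k\ge2$, the values of $\E(P_n)$ for $\Ck$ and $\Ok$ differ by
$(\kappa+o(1))\ln n$, where $\kappa=\E|\mu^*|-(k+1)\gamma>0$.
\end{theorem}

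\begin{proof}
By the proof of Theorem~\ref{thm:main} and by \eqref{eq:key}, the difference is
\[
\sum_{t=0}^{N-1}(c_t-g_t)-g_N
=\sum_{t=0}^{N-1}\frac{\E|\mu_t|-(k+1)g_t}{t+k+1}+O(1).
\]
Almost surely $S_t/t\to D$. Almost surely $\mu^*$ is also unique, because $D$
has a density on the simplex. So $\mu_t=\mu^*$ for all large $t$, and
$\E|\mu_t|\to\E|\mu^*|$ by bounded convergence. As $g_t\to\gamma$, the
numerators tend to $\kappa$.

It remains to show $\kappa>0$. Fix a tree $\lambda$. Since $k\ge2$, it has a
leaf $h\in\{0,k\}$ of depth at least $2$. Another tree has this leaf at depth
$1$ and is strictly cheaper when $D_h$ is close to $1$. Hence
$|\lambda|/(k+1)=\E(\lambda\cdot D)>\gamma$. This holds for every tree, so
$\E|\mu^*|>(k+1)\gamma$.
\end{proof}

\section{Rearranging Elements}\label{sec:rearrange}

We turn to the algorithm $\textit{Exchange}_k$ of \cite[Section 7]{ADK}, which
moves classified elements to their segments. Call the first
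$m=\lceil(k+1)/2\rceil$ groups \emph{low} and the other $m'=k+1-m$ groups
\emph{high}. Let $d_h=m-h$ for a low group and $d_h=h-m+1$ for a high group.

A pointer \texttt{i} reads the non-pivot cells from the left and a pointer
\texttt{j} reads them from the right, until no unread cell is left. The low
elements read so far are kept to the left of \texttt{i} and the high ones to the
right of \texttt{j}, ordered by group. Another $k-1$ pointers mark the borders
between these segments. Placing an element of group $h$ advances $d_h$ pointers
by one cell each. There are two kinds of steps.
\begin{enumerate}
\item Pointer \texttt{i} reads a low element, or \texttt{j} reads a high one, of
group $h$. If $d_h=1$, it stays where it is. Otherwise a cyclic rotation of
$d_h$ cells places it.
\item Pointer \texttt{i} has stopped at a high element of group $g$, and
\texttt{j} at a low element of group $h$. One rotation of $d_g+d_h$ cells places
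both.
\end{enumerate}
A rotation of $\ell$ cells is charged $\ell$ \emph{write accesses} and $\ell+1$
\emph{assignments}. The number of \emph{scanned elements} is the total distance
traveled by all pointers. We denote the three totals by $P^{\rm wa}_n$,
$P^{\rm as}_n$, and $P^{\rm se}_n$. Conventions for the moment at which
\texttt{i} and \texttt{j} meet affect them only by $O(1)$.

\begin{theorem}\label{thm:rearrange}
Let $q=(k+1)(k+2)$ and $\sigma=\frac{m(m+1)+m'(m'+1)}{2(k+1)}$. Up to additive
terms $O(1)$,
\[
\E(P^{\rm se}_n)=\sigma n,\quad
\E(P^{\rm wa}_n)=\Bigl(\sigma-\frac{k+3}{q}\Bigr)n,\quad
\E(P^{\rm as}_n)=\Bigl(\sigma+1-\frac{2(k+3)+mm'}{q}\Bigr)n .
\]
\end{theorem}

\begin{proof}
Let $Z$ be the number of steps without a rotation, and $W$ the number of steps
of the second kind. There are $N-Z-W$ rotations, and
\[
P^{\rm se}_n=\sum_hd_ha_h,\qquad
P^{\rm wa}_n=P^{\rm se}_n-Z,\qquad
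P^{\rm as}_n=P^{\rm wa}_n+N-Z-W .
\]
Since $\E(a_h)=N/(k+1)$, we get $\E(P^{\rm se}_n)=\sigma N$.

Let $M_{g,h}$ count the elements of group $h$ that start in one of the $a_g$
cells finally occupied by group $g$. By exchangeability,
$\E(M_{g,h}\mid a)=a_ga_h/N$. The product $a_ga_h$ counts the pairs $(t,t')$
with $X_t=g$ and $X_{t'}=h$. For $t\ne t'$ this event has probability
$(1+[g=h])/q$, by exchangeability and (F2). So
$\E(M_{g,h})=(1+[g=h])\,n/q+O(1)$.

Every element is read in its original cell. It is read by \texttt{i} if that
cell finally belongs to a low group, and by \texttt{j} otherwise. Thus
\[
Z=\sum_{g<m}M_{g,m-1}+\sum_{g\ge m}M_{g,m},\qquad
W=\sum_{g<m\le h}M_{g,h}.
\]
Up to $O(1)$, their means are $((m+1)+(m'+1))\,n/q=(k+3)\,n/q$ and $mm'n/q$.
\end{proof}

For odd $k$ we have $m'=m$, and for even $k$ we have $m'=m-1$. The three
coefficients then become those stated in~\cite{ADK}:
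\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
&\text{scanned elements}&\text{write accesses}&\text{assignments}\\\hline
k\text{ odd}&\dfrac{m+1}2&\dfrac{2m^3+3m^2-m-2}{2m(2m+1)}&
\dfrac{2m^3+6m^2-m-4}{2m(2m+1)}\\
k\text{ even}&\dfrac{m^2}{2m-1}&\dfrac{2m^3-2m-1}{2m(2m-1)}&
\dfrac{2m^3+3m^2-5m-2}{2m(2m-1)}
\end{array}
\]
Theorem~\ref{thm:rec} converts each of them into a sorting cost.

\section{Conclusion}

The optimality of counting and sampling in multi-pivot quicksort follows from
computing the cost of one classification in two ways: given the pivots, and
given the earlier outcomes. Comparing the two results replaces the tail bounds
of the earlier proofs and gives the right order of the error for counting. The
argument does not evaluate $\gamma$ for general $k$, and it does not give the
finer expansions conjectured in~\cite{HIKLN}. It would be interesting to know
whether \eqref{eq:key} helps with the latter.

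\appendix
\section{Solving the Recurrence}\label{app}

The sequences $u_\beta$ below are the coefficients of $(1-z)^{-\beta-1}$, which
underlie the usual solution by a Cauchy--Euler equation~\cite{Hennequin,CH}.
Rule (F2) lets us use them without generating functions.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
We may assume $\varepsilon<1$. For a sequence $f$ and $n\ge k$ put
$\Delta f(n)=f(n)-\E\sum_hf(a_h)$, so that \eqref{eq:rec} reads $\Delta C=T$.
For $\beta>0$ let
\[
u_\beta(n)=\prod_{i=1}^n\Bigl(1+\frac\beta i\Bigr)=\Theta\bigl((n+1)^\beta\bigr).
\]
Then $u_1(n)=n+1$ and $u_\beta(j+1)-u_\beta(j)=\beta u_\beta(j)/(j+1)$. By (F2),
the sum $Y_t=\sum_hu_\beta(S_{t,h})$ therefore satisfies
$\E(Y_{t+1})=\bigl(1+\frac{\beta}{t+k+1}\bigr)\E(Y_t)$. As $Y_0=k+1$, we get
$\E(Y_N)=(k+1)u_\beta(n)/u_\beta(k)$, that is,
\begin{equation}\label{eq:eigen}
\Delta u_\beta=\Bigl(1-\frac{k+1}{u_\beta(k)}\Bigr)u_\beta .
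\end{equation}
Thus $\Delta u_1=0$, and $\Delta u_{1-\varepsilon}=-\delta u_{1-\varepsilon}$
for some $\delta>0$. Differentiating \eqref{eq:eigen} at $\beta=1$ gives
\[
\Delta v=(H_{k+1}-1)\,u_1,\qquad\text{where}\quad v(n)=(n+1)(H_{n+1}-1).
\]

Let $f=C-\alpha v/(H_{k+1}-1)$. Then
$\Delta f(n)=T(n)-\alpha(n+1)=O(n^{1-\varepsilon})$. Choose $K>0$ with
$|\Delta f|\le K\delta u_{1-\varepsilon}$. Then choose $K'$ so large that
$w=K'u_1-Ku_{1-\varepsilon}$ is at least $|f|$ on $\{0,\dots,k-1\}$. We have
$|\Delta f|\le\Delta w$, and all $a_h$ are smaller than $n$. So induction on
$n\ge k$ gives
\[
|f(n)|\le|\Delta f(n)|+\E\sum_h|f(a_h)|
\le\Delta w(n)+\E\sum_hw(a_h)=w(n).
\]
Hence $f(n)=O(n)$. Since $v(n)=n\ln n+O(n)$, the theorem follows.
\end{proof}

\end{document}
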